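# String stability costs exactly log n: optimal spacing errors in vehicle platoons

Claude

*Autonomous unpublished manuscript*

## Abstract

Consider $n$ vehicles on a ring-road or an open road. They measure gaps, relative speeds and their own speeds, but not absolute positions, and every vehicle is subject to persistent bounded disturbances and sensor errors. We prove that, under a speed limit, the smallest worst-case spacing error that any controller can guarantee is of order $\log n$. The lower bound holds even for centralized nonlinear controllers with unlimited memory. It is attained by an explicit memoryless nearest-neighbour feedback that does not depend on $n$.

Nonlinearity and bidirectional sensing are both necessary. Every linear controller and every look-ahead controller has errors that grow at least as a power of $n$, and for look-ahead controllers we find the exact exponent. The logarithmic law also holds for sampled-data control with exact sensors and no speed limit.

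## 1. Introduction

Karafyllis, Theodosis and Papageorgiou [1] construct a nonlinear bidirectional cruise controller that avoids collisions, respects speed limits and is globally asymptotically stable. Their theorems concern a fixed number of undisturbed vehicles, and they examine string stability only by simulation. The underlying question is how well a long string can hold its gaps when every vehicle is disturbed all the time, and whether nonlinearity and bidirectional sensing help. We answer it for peak errors, which are the errors that decide whether collisions occur.

**Previous results on platoons.**

- Limitations of linear feedback in quadratic norms are well understood [2, 3, 4].
- Farnam and Sarlette [5] proved that peak spacing errors grow at least linearly in $n$ for all homogeneous, local, sampled-data controllers, including nonlinear ones. Their result assumes that the vehicles do not measure their own speed.
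- When the vehicles do measure their own speed, the same authors [6] obtained string stability for finite-energy disturbances. They left the peak-to-peak version open, noting that it is arguably more significant in practice.
- Peak bounds independent of $n$ are available when the leader's position information is broadcast [7, 8]. With a bounded communication range, Wu, Zhang and Dimarogonas [9] obtain a disturbance gain of order $\sqrt n$, with feedback gains chosen for the given $n$.
- Recent nonlinear designs [10, 11] combine safety with estimates on how perturbations propagate along the string.

**Previous results on clocks.** Our starting observation is that the problem is closely related to *gradient clock synchronization*. Positions correspond to clocks, speedometer errors to clock drift, and spacing errors to the skew between neighbours. Fan and Lynch [12] proved that this skew is $\Omega(\log n/\log\log n)$. Lenzen, Locher and Wattenhofer [13] proved that it is $\Theta(\log n)$, with upper and lower bounds asymptotically a factor of two apart. See [14, 15, 16] for later developments.

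We take three ideas from this literature: indistinguishable executions on nested intervals, alternating "fast" and "slow" thresholds, and the catch-up argument in Lemma 8.

**What is new.**

1. We determine the optimal peak spacing error of a platoon over all controllers, including its dependence on sensor errors, latency and the speed limit. Without latency, the leading constant is asymptotically exact (Theorem 1).
2. We give a Lipschitz feedback that attains this order with bounded accelerations, even behind a manoeuvring leader (Theorem 2).
3. We prove polynomial lower bounds for all linear and all look-ahead controllers, and a matching look-ahead upper bound (Theorem 3). We know of no counterpart in either literature.
4. We prove that peak-to-peak string stability remains impossible with exact own-speed and gap measurements, both for sampled-data controllers and for memoryless controllers with bounded gains (Theorem 4).

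All proofs are self-contained.

## 2. Model and results

### 2.1 The model

The vehicles are numbered $1,\dots,n$, with $i-1$ ahead of $i$. *Link* $i$ joins vehicles $i-1$ and $i$. On the ring, indices are taken modulo $n$. On the open road, the links are $2,\dots,n$. We write $\operatorname{dist}$ for the distance counted in links.

Let $x_i$ be the deviation of the position of vehicle $i$ from a uniform flow with speed $v^*$ and gap $s^*$. Its speed is $v_i=v^*+\dot x_i$ and its gap is $s_i=s^*+g_i$, where
$$g_i=x_{i-1}-x_i,\qquad \ddot x_i=u_i+d_i .$$
The available readings are
$$\dot x_i+\eta_i,\qquad g_i+e_i,\qquad \dot g_i+\zeta_i .$$
Fix $D,\delta>0$ and $\varepsilon\ge0$. A *perturbation* $w=(d,\eta,e,\zeta)$ is *admissible* if it is measurable and
$$|d_i|\le D,\qquad |\eta_i|\le\delta,\qquad |e_i|\le\varepsilon,\qquad|\zeta_i|\le2\delta .$$
Unless stated otherwise, $x(0)=\dot x(0)=0$.

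A *controller with latency* $h\ge 0$ is any rule that determines $u_i(t)$ from

- the speedometer readings of each vehicle $j$ up to time $t-h\operatorname{dist}(i,j)$;
- the readings on each link up to time $t-hr$, where $r$ is the distance from $i$ to the farther end of that link.

The rule may depend on $i$, $n$ and $t$. We require only that, for each admissible $w$, the closed loop has exactly one solution on each interval $[0,T]$. For $h=0$ the class includes all centralized causal controllers.

A controller *obeys the speed limit* $\nu\in(0,\infty]$ if $|\dot x_i(t)|\le\nu$ for all $i$, $t$ and admissible $w$. Its worst-case spacing error is
$$E=\sup_{w,i,t}|g_i(t)| .$$
Let $E_n$ be the infimum of $E$ over all controllers with latency $h$ that obey the speed limit $\nu$.

When $\nu<\infty$, replacing $g_i$ by a time-headway error $g_i-T_0\dot x_i$ changes $E$ by at most $T_0\nu$. The growth rates below therefore also apply to time-headway policies.

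### 2.2 The optimal error

**Theorem 1.** *Let $\nu\ge4\delta$. Assume either that $h>0$, or that $\varepsilon>0$ and $\nu<\infty$. Put*
$$\rho=\min\Big(\frac\nu\delta,\frac{\varepsilon}{\delta h}\Big),\qquad \Lambda=\frac{\varepsilon+\delta h}{\log(2+\rho)},$$
*where $\varepsilon/0=\infty$. On both the ring and the open road,*
$$\frac{\Lambda}{9}\le\liminf_{n\to\infty}\frac{E_n}{\log n}\le\limsup_{n\to\infty}\frac{E_n}{\log n}\le 36\Lambda .$$
*If $h=0$, both the lower and the upper limit are*
$$\frac{(2+o(1))\,\varepsilon}{\log(\nu/\delta)}\qquad\text{as }\nu/\delta\to\infty .$$

### 2.3 An optimal controller

Choose $\tau,\mu,\kappa>0$ and put
$$\delta'=\delta+\tau D,\qquad \sigma=\mu/\delta',\qquad \varepsilon'=\varepsilon+2\tau\delta+2(\mu+\delta')h .$$
We require $\sigma\ge2$ and $\kappa>2\varepsilon'$.

Let $W$ be the $4\kappa$-periodic triangular wave with $W(z)=z$ on $[-\kappa,\kappa]$ and $W(z)=2\kappa-z$ on $[\kappa,3\kappa]$. Let $\operatorname{sat}$ denote clipping to $[-1,1]$, and define
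$$\phi(a,b)=\operatorname{sat}\frac{a-b+W(a+b)}{\kappa-2\varepsilon'} .\tag{1}$$
Let $a_i(t)$ be the gap reading plus $\tau$ times the relative-speed reading on link $i$, both taken at time $t-h$. For $t<h$, put $a_i=g_i(0)+\tau\dot g_i(0)$. On the open road, put $a_1=a_{n+1}=0$. The controller is
$$u_i=\frac{\mu\,\phi(a_i,a_{i+1})-(\dot x_i+\eta_i)}{\tau}.\tag{2}$$
It is globally Lipschitz, so the closed loop is well posed.

As in [1], each vehicle tracks a desired speed that depends on the gaps ahead and behind. The essential difference is the oscillating term $W$. It makes the vehicle respond alternately to the front gap and to the rear gap as the local density changes.

**Theorem 2.** *Apply (2) on either road, from any initial state. Let $E_0$ be the largest of the numbers $|g_i(0)|$ and $|g_i(0)+\tau\dot g_i(0)|$.*

**(a)** *For every admissible perturbation,*
$$|g_i(t)|\le E_0+\kappa(\log_\sigma n+5),\qquad \limsup_{t\to\infty}|g_i(t)|\le\kappa(\log_\sigma n+5).$$
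*If $|\dot x_i(0)|\le\mu+\delta'$, then $|\dot x_i|\le\mu+\delta'$ and $|\ddot x_i|\le2(\mu+\delta')/\tau$ thereafter.*

**(b)** *On the open road, (a) remains true if vehicle 1 ignores (2) and makes any motion with $\operatorname{ess\,sup}|\dot x_1+\tau\ddot x_1|<\mu-\delta'$.*

**(c)** *If all vehicles use (2), $w=0$ and $h=0$, then $|g_i(t)|\le E_0$, and the equilibrium $g=0$, $\dot x=0$ is globally asymptotically stable.*

### 2.4 Nonlinearity and bidirectional sensing are necessary

Call a controller *linear* if $w\mapsto x$ is the restriction of a linear map. It may be centralized, time-varying or infinite-dimensional.

On the open road, call a controller *look-ahead* if the motion of each vehicle $i$ does not depend on the entries of $w$ with index greater than $i$. This allows arbitrary nonlinear processing of all the readings of all vehicles ahead.

**Theorem 3.** *Let $\varepsilon>0$, $h\ge0$ and $3\delta\le\nu<\infty$. Put $J=\lfloor(\nu-\delta)/(2\delta)\rfloor$.*

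**(a)** *There are $c>0$ and $n_0$, depending only on $\varepsilon,\delta,D,\nu$, such that for $n\ge n_0$ every linear controller and every look-ahead controller obeying the speed limit has $E\ge c\,n^{1/J}$.*

**(b)** *If $\nu>(2J+1)\delta$, there are memoryless predecessor-following controllers obeying the speed limit with $E=O(n^{1/J})$.*

Thus the optimal look-ahead error is $\Theta(n^{1/J})$ whenever $\nu/\delta$ is not an odd integer.

### 2.5 Exact sensors and road capacity

In the *exact sampled-data model*, the only perturbation is the force disturbance $|d_i|\le D$. At each multiple of a period $h>0$, every vehicle reads exactly its own speed and the values of $g,\dot g$ on its adjacent links. It also receives the messages that its neighbours computed at the previous sampling time. It then computes, by any rule, new messages and its input function for the next period. There is no bound on inputs, speeds or memory.

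This is the nearest-neighbour setting of [5], with own-speed measurements and heterogeneous controllers allowed.

**Theorem 4.** *The following hold on both roads.*

**(a)** *In the exact sampled-data model, the optimal worst-case spacing error lies between*
$$\tfrac18Dh^2(\log_2n-O(1))\qquad\text{and}\qquad 7Dh^2(\log_2n+O(1)).$$

**(b)** *Let $u=F_n(g,\dot x)$ be continuous-time memoryless feedbacks with exact measurements and any interconnection structure. Suppose that they are Lipschitz in the maximum norm on bounded sets, uniformly in $n$. Then there is no $D>0$ for which the disturbances $|d_i|\le D$ leave both $g$ and $\dot x$ bounded uniformly in $n$.*

**Corollary 5.** *Fix $L,\varepsilon>0$, and assume $4\delta<\min(v^*,v_{\max}-v^*)$. On a ring of length $R$, consider the largest $n$ for which some controller guarantees the safety requirements of [1],*
$$s_i>L,\qquad 0<v_i<v_{\max},$$
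*under all admissible perturbations. This number is $\Theta(R/\log R)$ as $R\to\infty$.*

For comparison, standard designs can lose almost their whole safety margin under disturbances of size $O(1/n)$.

**Proposition 6.** *On the ring, let $u_i=F(g_i,g_{i+1},\dot x_{i-1},\dot x_i,\dot x_{i+1})$. Suppose that, for some $c\in\mathbb R$ and $A>0$, the function $F$ vanishes on $\{(g,g,cg,cg,cg):|g|\le A\}$ and is Lipschitz near this set. Then force disturbances of size $O(1/n)$ drive some spacing error to $-A+O(1/n)$.*

This applies to controller (4.8) of [1], with $c=0$ and any $A<s^*-L$. It also applies to the standard linear constant-time-headway law, for which rescaling gives $E=\Omega(Dn)$.

## 3. The upper bound

We repeatedly use the following fact. If $f$ is the maximum or minimum of finitely many Lipschitz functions, then at almost every time $\dot f$ equals the derivative of any function attaining the extremum. All differential inequalities are meant almost everywhere.

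### 3.1 Reduction to three rules

Put
$$p_i=x_i+\tau\dot x_i,\qquad q_i=p_{i-1}-p_i=g_i+\tau\dot g_i ,$$
with $q_1=q_{n+1}=0$ on the open road. Under (2),
$$\dot p_i=\mu\phi(a_i,a_{i+1})-\eta_i+\tau d_i .$$
Hence $|\dot p_i|\le\mu+\delta'$. It follows that $q_i$ changes by at most $2(\mu+\delta')h$ during a delay, so $|a_i-q_i|\le\varepsilon'$.

Since $W$ is 1-Lipschitz, $\phi$ is nondecreasing in its first argument and nonincreasing in its second. Define the *levels* $\theta_k=(k+\frac12)\kappa$ for $k\in\mathbb Z$. Since $W(2\theta_k)=(-1)^k\kappa$, we have
$$\phi(\theta_k-\varepsilon',\theta_k+\varepsilon')=1\quad(k\text{ even}),\qquad \phi(\theta_k+\varepsilon',\theta_k-\varepsilon')=-1\quad(k\text{ odd}).$$
The functions $p_i$ therefore satisfy three rules.

- **(R)** $|\dot p_i|\le\mu+\delta'$.
- **(F)** If $k$ is even and $q_i\ge\theta_k\ge q_{i+1}$, then $\dot p_i\ge\mu-\delta'$.
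- **(S)** If $k$ is odd and $q_i\le\theta_k\le q_{i+1}$, then $\dot p_i\le-(\mu-\delta')$.

**Proposition 7.** *Let Lipschitz functions $p_i$ satisfy (R), (F) and (S), with $\sigma=\mu/\delta'\ge2$. Then*
$$|q_i(t)|\le\max_j|q_j(0)|+\kappa(\log_\sigma n+5),\qquad\limsup_{t\to\infty}|q_i(t)|\le\kappa(\log_\sigma n+5).$$
*On the open road, (F) and (S) for vehicle 1 may be replaced by $\operatorname{ess\,sup}|\dot p_1|<\mu-\delta'$.*

For $k\ge0$ define
$$\Psi_k(t)=\max_{i\le j}\,[p_i(t)-p_j(t)-\theta_k(j-i)]\ \ge 0 .$$
On the ring we extend $p$ periodically and let the indices range over $\mathbb Z$. Because $\theta_k>0$, this extremum and those below are attained at index differences smaller than $n$. Consequently
$$q_i\le\theta_k+\Psi_k,\qquad \Psi_k\le\Psi_{k+1}+\kappa n.\tag{3}$$

**Lemma 8.** *Let $k\ge0$. Suppose that on $[t_0,t_1]$ all vehicles satisfy (R) and the rules at levels $k$ and $k+1$, and that $\Psi_k\le P$ with $P>0$. Put $T=P/(2\mu)$. Then $\Psi_{k+1}\le P/\sigma$ on $[t_0+T,t_1]$. If $\Psi_{k+1}(t_0)=0$, the same bound holds on all of $[t_0,t_1]$.*

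*Proof.* The reflection $\tilde p_i=-p_{n+1-i}$ preserves every $\Psi_k$ and exchanges the roles of (F) and (S). We may therefore assume that (F) holds at $\theta=\theta_k$ and (S) holds at $\theta'=\theta_{k+1}$. Define the envelopes
$$\overline p_j=\max_{i\le j}[p_i-\theta'(j-i)],\qquad \underline p_i=\min_{l\ge i}[p_l+\theta(l-i)] .$$

If $\overline p_j>p_j$, a maximizer $i$ is smaller than $j$. Comparing it with its two neighbours gives $q_i\le\theta'\le q_{i+1}$. By (S), $\overline p_j$ then decreases at rate at least $\mu-\delta'$.

Similarly, if $\underline p_i<p_i$, a minimizer $l$ satisfies $q_l\ge\theta\ge q_{l+1}$. By (F), $\underline p_i$ then increases at rate at least $\mu-\delta'$. At the ends of the open road, the missing comparisons hold because $q_1=q_{n+1}=0$.

We claim that, for $t\in[t_0+T,t_1]$,
$$\underline p_i(t)\ge p_i(t-T)-(\mu+\delta')T.\tag{4}$$
If $\underline p_i=p_i$ at some time in $[t-T,t]$, this holds because both functions are $(\mu+\delta')$-Lipschitz. Otherwise
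$$\underline p_i(t)\ge p_i(t-T)-P+(\mu-\delta')T,$$
which is (4) because $P=2\mu T$.

Now put $X_j=\overline p_j-p_j$, so that $\Psi_{k+1}=\max_jX_j$. While $X_j>0$ we have $\dot X_j\le2\delta'$. If $X_j$ vanishes somewhere in $[\max(t_0,t-T),t]$, it follows that $X_j(t)\le2\delta'T$.

In the remaining case, under either hypothesis of the lemma, $t\ge t_0+T$ and $X_j>0$ throughout $[t-T,t]$. Let $i$ attain $\overline p_j(t-T)$. Then
$$\overline p_j(t)\le p_i(t-T)-\theta'(j-i)-(\mu-\delta')T .$$
On the other hand, (4) gives
$$p_j(t)\ge\underline p_i(t)-\theta(j-i)\ge p_i(t-T)-\theta(j-i)-(\mu+\delta')T .$$
Subtracting gives $X_j(t)\le2\delta'T$ again. Finally, $2\delta'T=P/\sigma$. ∎

The reflection lets us gain a factor $\sigma$ at every level, of either parity. This is what produces the sharp constant in Theorem 1.

*Proof of Proposition 7.* The hypotheses are invariant under $p\mapsto-p$, because $-\theta_k=\theta_{-k-1}$. It suffices to bound $q_i$ from above.

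Let $k_0\ge0$ be the least even integer with $\theta_{k_0}\ge\max_j|q_j(0)|$. Then $\theta_{k_0}\le\max_j|q_j(0)|+2\kappa$, and $\Psi_k(0)=0$ for $k\ge k_0$.

Fix $t_1$ and let $P_k=\max_{[0,t_1]}\Psi_k$. Lemma 8 gives $P_{k+1}\le P_k/\sigma$ for $k\ge k_0$. By (3), $P_{k_0}\le P_{k_0}/2+\kappa n$, so $P_{k_0}\le2\kappa n$. With $l=\lceil\log_\sigma n\rceil$ we obtain $P_{k_0+l}\le2\kappa$. Hence
$$q_i\le\theta_{k_0}+(l+2)\kappa ,$$
which proves the first bound.

In particular, every $\Psi_k$ is bounded in time. By Lemma 8 and (3), the numbers $\limsup_{t\to\infty}\Psi_k(t)$ satisfy the same inequalities as the $P_k$, now for all $k\ge0$. This proves the second bound.

For the last assertion, form $\underline p_1$ at any even level $k\ge0$. While $p_1-\underline p_1$ is positive, the minimizer is not vehicle 1, so this difference decreases at a rate bounded away from zero. It therefore reaches zero in finite time and stays there. From then on $q_2\le\theta_k$.

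For vehicle 1, rule (S) is then vacuous at all levels above $k$. Rule (F) is vacuous at all positive levels, since $q_1=0$. Taking $k=k_0$, for which $p_1=\underline p_1$ already at time zero, justifies the proof of the first bound. Taking $k=0$ justifies the proof of the second. ∎

### 3.2 Proof of Theorem 2

We have
$$\tau\dot g_i+g_i=q_i,\qquad \tau\ddot x_i+\dot x_i=\dot p_i .\tag{5}$$
Thus $g_i(t)$ is an exponentially weighted average of $g_i(0)$ and past values of $q_i$. Likewise, $\dot x_i(t)$ is an average of $\dot x_i(0)$ and past values of $\dot p_i$. Parts (a) and (b) follow from Proposition 7, rule (R) and (5).

In (c), the equations are
$$\dot q_i=\mu[\phi(q_{i-1},q_i)-\phi(q_i,q_{i+1})] .$$
If $q_i$ is at least as large as both its neighbours, monotonicity gives $\phi(q_{i-1},q_i)\le\phi(q_i,q_i)\le\phi(q_i,q_{i+1})$, so $\dot q_i\le0$. The opposite holds at a minimum. Hence $\max_i|q_i|$ is nonincreasing, and $|g_i|\le E_0$ by (5).

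For convergence we use the standard entropy computation for monotone difference schemes. On both roads $\sum_i\int_{q_i}^{q_{i+1}}\phi(z,z)\,dz=0$. Summation by parts therefore gives
$$\frac d{dt}\,\frac12\sum_iq_i^2=\mu\sum_{i=1}^n\int_{q_i}^{q_{i+1}}[\phi(q_i,q_{i+1})-\phi(z,z)]\,dz .$$
By monotonicity each integral is nonpositive. It vanishes only if $\phi(z,z)$ is constant between $q_i$ and $q_{i+1}$.

If $q\ne0$, one of these intervals is nondegenerate and contains $0$, because $\sum_i q_i=0$ on the ring and $q_1=0$ on the open road. Since $\phi(z,z)$ is strictly increasing near $0$, the derivative is then negative. So $q=0$ is globally asymptotically stable, and (5) completes the proof. ∎

### 3.3 The upper bounds in Theorem 1

Fix $2\le\sigma<\nu/\delta-1$ and take $\mu=\sigma\delta'$. For small $\tau$, controller (2) obeys the speed limit. Letting $\kappa\downarrow2\varepsilon'$ and $\tau\downarrow0$ gives
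$$\limsup_{n\to\infty}\frac{E_n}{\log n}\le\frac{2\,[\varepsilon+2(\sigma+1)\delta h]}{\log\sigma}.\tag{6}$$
By continuity this also holds for $\sigma=\nu/\delta-1$.

Take $\sigma=\max(2,\rho-1)$. Then $(\sigma+1)\delta h\le\max(3\delta h,\varepsilon)$ and $2+\rho\le\sigma^3$. The right side of (6) is therefore at most $36\Lambda$. For $h=0$ it equals $2\varepsilon/\log(\nu/\delta-1)$.

## 4. Lower bounds for all controllers

### 4.1 Two tools

Let $z=(z_i)$ be a motion with absolutely continuous derivative and $z(0)=\dot z(0)=0$. Define the perturbation $w[z]$ by
$$d_i=\ddot z_i,\qquad\eta_i=-\dot z_i,\qquad e_i=z_i-z_{i-1},\qquad\zeta_i=\dot z_i-\dot z_{i-1}.$$

**Lemma 9 (hidden motion).** *Suppose that $w$ and $w+w[z]$ are admissible on $[0,T]$, and that $w$ produces $x$. Then $w+w[z]$ produces $x+z$ on $[0,T]$.*

*Proof.* The pairs $(x,w)$ and $(x+z,w+w[z])$ give the same readings, hence the same inputs. So $x+z$ solves the closed loop, and solutions are unique. ∎

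**Lemma 10 (finite propagation).** *Let $h>0$. Let the admissible perturbations $w,w'$ agree up to time $t_0$, and let $\psi$ be a scalar motion vanishing up to $t_0$. Suppose that, for a set $B$ of vehicles,*

- *$(d_i'-d_i,\ \eta_i'-\eta_i)=(\ddot\psi,-\dot\psi)$ for every $i\notin B$;*
- *the errors agree on every link with both ends outside $B$.*

*Then $x_i'=x_i+\psi$ up to time $t_0+h\operatorname{dist}(i,B)$.*

*Proof.* We show by induction on $k$ that the identity holds up to time $t_0+kh$ whenever $\operatorname{dist}(i,B)\ge k$. The case $k=0$ is causality.

Let $\operatorname{dist}(i,B)\ge k+1$ and $t\le t_0+(k+1)h$. A reading at distance $r\ge1$ that enters $u_i(t)$ was taken no later than $t_0+(k+1-r)h$. Either this time is at most $t_0$, or the vehicles involved have distance at least $k+1-r\ge1$ from $B$. In both cases the reading is the same under $w$ and $w'$, by causality or by the induction hypothesis.

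Moreover, $x_i+\psi$ gives the same speedometer reading under $w'$ as $x_i$ does under $w$. Thus $x_i+\psi$ solves the equation of vehicle $i$ under $w'$. Substituting it for $x_i'$ on $[t_0+kh,t_0+(k+1)h]$ affects no other input on that interval. Uniqueness gives $x_i'=x_i+\psi$ there. ∎

Let $\psi_c$ be the motion from rest that accelerates at rate $D$ until it reaches speed $c$, and then keeps that speed. It satisfies
$$ct-\frac{c^2}{2D}\le\psi_c(t)\le ct.\tag{7}$$

### 4.2 Compression at different scales

Fix a controller and integers $Q\ge2$ and $k\ge1$. For large $n$, let $N$ be the largest power of $Q$ with $(2k+1)N<n$. Fix a time $t^*\ge\varepsilon N/\delta+\delta/D+hN$.

The *compression* of a segment $[i,i+m]$ is $x_{i+m}(t^*)-x_i(t^*)$. We choose a segment $I$ of length $N$ whose compression under $w=0$ is nonnegative.

- On the ring, such a segment exists by averaging over all segments of length $N$.
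- On the open road, take a segment with at least $kN$ vehicles on each side. If its compression is negative, reverse all signs, replacing the controller $y\mapsto K(y)$ by $y\mapsto-K(-y)$. This does not change $E$.

Let $G(m)$ be the supremum of the compression over all admissible $w$ and all segments of length $m$ in $I$. Put $\gamma(m)=G(m)/m$. Then
$$\gamma(N)\ge0,\qquad\gamma(m)\le\gamma(1)\le E .$$
We may assume $\gamma(1)<\infty$. We will show in three ways that $\gamma$ increases by a definite amount each time the scale is divided by $Q$.

Put
$$\alpha=\frac{4k\varepsilon}{2k+1},\qquad T_m=\frac{\varepsilon m}{\delta}+\frac\delta D .$$
Call $w$ *quiet* on a set of vehicles if, during $(t^*-T_m,t^*]$, it has $d=\eta=\zeta=0$ and $e=\varepsilon-\alpha$ on those vehicles and the links between them.

**Lemma 11.** *Let $[i,i+m]\subset I$. If $w$ is admissible and quiet on $[i-km,\,i+m+km]$, then the compression of $[i,i+m]$ is at most $G(m)-\alpha m$.*

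*Proof.* Let $\chi_j$ interpolate linearly the values $0,-1,1,0$ at $j=i-km,\ i,\ i+m,\ i+m+km$, and vanish elsewhere. By (7), $\psi_\delta(T_m)\ge\varepsilon m\ge\alpha m/2$. Let $\psi$ be $\psi_\delta$, started at time $t^*-T_m$ and scaled down so that $\psi(t^*)=\alpha m/2$. Put $z_j=\psi\chi_j$.

Up to time $t^*$ we have $-\alpha/(2k)\le z_j-z_{j-1}\le\alpha$. Since $\alpha+\alpha/(2k)=2\varepsilon$, the gap errors of $w+w[z]$ lie in $[-\varepsilon,\varepsilon]$. The other three bounds hold because $|\chi_j|\le1$.

By Lemma 9, the perturbation $w+w[z]$ increases the compression by $\alpha m$. The result cannot exceed $G(m)$. ∎

Write $\lambda=\liminf_{n\to\infty} E_n/\log n$. All estimates below are uniform over controllers.

**A. Gap errors and a speed limit.** Let $\nu<\infty$. Take any admissible $w$ and any segment of length $Qm$ in $I$. Modify $w$ so that it is quiet everywhere.

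The two motions agree up to time $t^*-T_m$. By the speed limit, each position at time $t^*$ changes by at most $2\nu T_m$. Splitting the segment into $Q$ blocks and applying Lemma 11 gives
$$G(Qm)\le Q\,(G(m)-\alpha m)+4\nu T_m .$$
Divide by $Qm$ and sum over $m=1,Q,\dots,N/Q$ to obtain
$$\gamma(1)\ge\Big(\alpha-\frac{4\nu\varepsilon}{Q\delta}\Big)\log_QN-\frac{8\nu\delta}{QD}.\tag{8}$$
Letting $n\to\infty$ and then $k\to\infty$ gives
$$\lambda\ge\frac{2\varepsilon}{\log Q}\Big(1-\frac{2\nu}{Q\delta}\Big)\qquad\text{for every integer }Q\ge2 .\tag{9}$$

**B. Gap errors and latency.** Let $h>0$. Take
$$k=1,\qquad b=\Big\lceil\frac{\varepsilon}{\delta h}\Big\rceil+2,\qquad Q=4b .$$
For $m\ge\delta/(Dh)$ we have $T_m\le(b-1)mh$.

Take any admissible $w$ and any segment of length $Qm$ in $I$. Make $w$ quiet on the vehicles of the segment that are at distance at least $(b-1)m$ from both its ends. By Lemma 10 with $\psi=0$, the positions of the two ends at time $t^*$ do not change.

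Lemma 11 applies to the $Q-2b=Q/2$ central blocks. Hence
$$G(Qm)\le Q\,G(m)-\tfrac12Q\alpha m ,$$
that is, $\gamma(m)\ge\gamma(Qm)+2\varepsilon/3$. Summing over the scales gives
$$\lambda\ge\frac{2\varepsilon}{3\log(4b)}.\tag{10}$$

**C. Latency alone.** Let $h>0$, $k=1$ and $Q=2$. Let $m\ge2$ be a power of two, and put $r=m/2$. Take any admissible $w$ and any segment $[j-m,j+m]\subset I$. Let $B=\{i:|i-j|<r\}$, and let $\psi$ be $\psi_\delta$ started at $t_0=t^*-rh$.

Define $w^\pm$ by replacing $(d_i,\eta_i)$ with $\pm(\ddot\psi,-\dot\psi)$ for $i\in B$ and $t>t_0$. We apply Lemma 10 twice.

- Comparing $w^\pm$ with $w$ shows that the positions of $j-m$ and $j+m$ at time $t^*$ are unchanged.
- Comparing $w^+$ with $w^-$, with the complement of $B$ as the exceptional set, gives $x_j^+(t^*)-x_j^-(t^*)=2\psi(t^*)$.

Add the compression of $[j-m,j]$ under $w^+$ to that of $[j,j+m]$ under $w^-$. The sum is the original compression plus $2\psi(t^*)$. Hence
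$$2G(m)\ge G(2m)+2\psi(t^*).\tag{11}$$
By (7), this gives $\gamma(m)\ge\gamma(2m)+\delta h/2-\delta^2/(2Dm)$. The last term is summable over powers of two, so
$$\lambda\ge\frac{\delta h}{2\log2}.\tag{12}$$

Arguments B and C use no bound on speeds or inputs.

### 4.3 The lower bounds in Theorem 1

There are three cases.

- If $\varepsilon\le\delta h$, then (12) gives $\lambda\ge\Lambda/4$.
- If $\varepsilon>\delta h$ and $\rho=\nu/\delta$, take $Q=\lceil4\rho\rceil\le(2+\rho)^2$ in (9). This gives $\lambda\ge\Lambda/4$.
- If $\varepsilon>\delta h$ and $\rho=\varepsilon/(\delta h)$, then $4b\le(2+\rho)^3$, and (10) gives $\lambda\ge\Lambda/9$.

For $h=0$, take $Q=\lceil(\nu/\delta)\log(\nu/\delta)\rceil$ in (9). This gives $\lambda\ge(2-o(1))\varepsilon/\log(\nu/\delta)$, which matches Section 3.3. Theorem 1 is proved. ∎

## 5. Linear and look-ahead controllers

### 5.1 Proof of Theorem 3(a)

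The idea is that, for these controllers, hidden speed increments of about $2\delta$ can be stacked on top of one another. Each increment costs a factor of order $E$ in scale, and the speed limit allows only $J$ of them.

Assume $E<\infty$. Since $\nu<(2J+3)\delta$, we can fix $\beta>0$ with
$$(2J+3)\delta-(3J+4)\beta>\nu .\tag{13}$$
Put
$$M=\Big\lceil\frac{2\nu}{\beta}\Big\rceil,\qquad m_0=\Big\lceil\frac{4\delta^3}{D\varepsilon\beta}\Big\rceil,\qquad Q=2+\Big\lfloor\frac{8M\delta E}{\varepsilon\beta}\Big\rfloor,\qquad T(m)=\frac{\varepsilon m}{2\delta}.$$
By (7), for $m\ge m_0$,
$$(2\delta-\beta)\,T(m)\le\psi_{2\delta}(T(m))\le\varepsilon m.\tag{14}$$
Below, the *mean speed* of vehicle $i$ on a time window is the average of $\dot x_i$ over that window.

**Claim.** *Let $m\ge m_0$ and $i+2Mm\le n$. Suppose that, under some admissible $w$, vehicle $i$ has mean speed at least $S$ on a window of length $T(Qm)$. Then, under some admissible perturbation, a vehicle $j\le i+2Mm$ has mean speed at least $S+2\delta-3\beta$ on a window of length $T(m)$.*

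*Proof.* Split the indices $i+1,\dots,i+2Mm$ into $M$ consecutive blocks of size $2m$. To *reset* a block means to put $d=e=\zeta=0$ and $\eta=\delta$ on it for all time.

Some block can be reset while lowering the mean speed of vehicle $i$ by at most $\beta$. For a look-ahead controller, any block will do. For a linear controller, the changes caused by the $M$ individual resets add up to the change caused by resetting all blocks. That change is at least $-2\nu$ by the speed limit, so one individual change is at least $-2\nu/M\ge-\beta$.

Reset such a block, and write it as $\{j-m+1,\dots,j+m\}$. At all times $|x_j-x_i|\le2MmE$. The mean speed of $j$ on the given window is therefore at least
$$S-\beta-\frac{4MmE}{T(Qm)}\ge S-2\beta .$$
The same bound holds on at least one of the $Q$ consecutive subwindows of length $T(m)$.

Start $\psi_{2\delta}$ at the beginning of that subwindow, and put
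$$z_l=\psi_{2\delta}\cdot\max(0,\,1-|l-j|/m).$$
The perturbation $w[z]$ is supported on the reset block. Adding it keeps the perturbation admissible until the end of the subwindow. Indeed, $\eta_l=\delta-\dot z_l\in[-\delta,\delta]$, the gap errors are at most $\varepsilon$ in absolute value by (14), and the bounds on $d$ and $\zeta$ are immediate.

By Lemma 9 and (14), the mean speed of $j$ increases by at least $2\delta-\beta$. This proves the claim. ∎

To start the iteration, take $\eta\equiv\delta$ and $d=e=\zeta=0$. Compare this with the perturbation obtained by adding the hidden motion $z_l=\psi_{2\delta}$ for all $l$. The two mean speeds of vehicle 1 on $[0,T(m_0Q^{J+1})]$ differ by at least $2\delta-\beta$. After reversing all signs if necessary, one of them is at least $\delta-\beta$.

Suppose that $n>4Mm_0Q^J$. Then there is room to apply the claim successively with $m=m_0Q^J,\ m_0Q^{J-1},\dots,m_0$. This produces a mean speed of at least
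$$\delta-\beta+(J+1)(2\delta-3\beta),$$
which exceeds $\nu$ by (13). This contradicts the speed limit.

Hence $n\le4Mm_0Q^J$, and therefore
$$E\ge\frac{\varepsilon\beta}{8M\delta}\Big[\Big(\frac n{4Mm_0}\Big)^{1/J}-2\Big].\qquad∎$$

### 5.2 Proof of Theorem 3(b)

Choose $\tau,c_0>0$ so small that, with $\delta'=\delta+\tau D$ and $\Delta=2\delta'+c_0$, we have $J\Delta+\delta'\le\nu$. In this subsection put
$$\varepsilon'=\varepsilon+2\tau\delta+2\nu h,\qquad\kappa=3\varepsilon',\qquad C=1+\frac{2\nu}{c_0},\qquad \xi=C\kappa\, n^{1/J}.$$
Let $H$ be the odd continuous function that, on $[0,\infty)$, rises linearly by $\Delta$ on each interval $[k\xi+\varepsilon',\,k\xi+2\varepsilon']$ for $k=1,\dots,J$, and is constant elsewhere. Use the controller
$$u_i=\frac{H(a_i)-(\dot x_i+\eta_i)}\tau,\qquad a_1=0 .$$

Define $p$ and $q$ as in Section 3.1. Then $|\dot p_i|\le\nu$, so the speed limit holds and $|a_i-q_i|\le\varepsilon'$. For $1\le k\le J$, put $V_k=(k-1)\Delta+\delta'$. The controller satisfies
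$$q_i\le k\xi\ \Rightarrow\ \dot p_i\le V_k,\qquad q_i\ge k\xi+\kappa\ \Rightarrow\ \dot p_i\ge V_k+c_0.\tag{15}$$

Fix $k$ and define
$$\overline p_j=\max_{i\le j}[p_i-k\xi(j-i)],\qquad X_j=\overline p_j-p_j,\qquad\Phi_k=\max_jX_j .$$
We prove by induction on $k$ that
$$\Phi_k\le C\kappa\,\ell_k,\qquad\text{where }\ell_k=n^{1-(k-1)/J}.\tag{16}$$
The proof rests on two facts.

*Fact 1. At every time and for every $j$, there is $i\in[j-\ell_k,j]$ with $X_i=0$.*

Any index $i$ attaining $\overline p_j$ has $X_i=0$. For $k=1$ we have $j-i\le n=\ell_1$. For $k>1$,
$$0\le p_i-p_j-k\xi(j-i)\le\Phi_{k-1}-\xi(j-i).$$
The induction hypothesis then gives $j-i\le C\kappa\ell_{k-1}/\xi=\ell_k$.

*Fact 2. If $X_j\ge X_{j-1}+\kappa$, then $\dot X_j\le-c_0$.*

Any index $i$ attaining $\overline p_j$ has $q_i\le k\xi$, so $\dot{\overline p}_j\le V_k$ by (15). Also $X_j=\max(0,\,X_{j-1}+q_j-k\xi)$. The hypothesis therefore forces $q_j\ge k\xi+\kappa$, and (15) gives $\dot p_j\ge V_k+c_0$.

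Now put $T=\kappa\ell_k/c_0$. Given $t_0$ and $j$, choose $i$ by Fact 1 at time $t_0$, and set
$$Y=\max_{i\le l\le j}[X_l-\kappa(l-i)] .$$
Since $|\dot X_i|\le2\nu$, we have $X_i\le2\nu T$ on $[t_0,t_0+T]$. Whenever $Y>2\nu T$ on this interval, a maximizer $l$ exceeds $i$ and satisfies $X_l\ge X_{l-1}+\kappa$. Then $\dot Y\le-c_0$ by Fact 2. Hence
$$Y(t_0+T)\le\max(\Phi_k(t_0)-c_0T,\ 2\nu T).$$
Since $X_j\le Y+\kappa\ell_k$, it follows that
$$\Phi_k(t_0+T)\le\max(\Phi_k(t_0),\ C\kappa\ell_k).$$
On $[0,T]$ we have $\Phi_k\le2\nu T\le C\kappa\ell_k$. This proves (16).

For $k=J$, (16) gives $\Phi_J\le\xi$, and so $q_i\le(J+1)\xi$. The lower bound on $q_i$ follows by symmetry. By (5), $E\le(J+1)C\kappa\,n^{1/J}$. ∎

## 6. The remaining proofs

**Proof of Theorem 4(a).** For the lower bound we repeat argument C of Section 4.2, with $t^*$ a sampling time and with only $d$ modified. Let $\ddot\psi=D$ on the first half of each period after $t_0$, and $\ddot\psi=-D$ on the second half. Then $\dot\psi=0$ at all sampling times, while $\psi$ gains $Dh^2/4$ per period.

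The conclusion of Lemma 10 holds in this model for any motion $\psi$ whose derivative vanishes at sampling times. To see this, we show by induction on $k$ that a vehicle at distance at least $k$ from the exceptional set satisfies $x_i'=x_i+\psi$ up to time $t_0+kh$, and computes identical messages before that time. At time $t_0+kh$, a vehicle at distance at least $k+1$ then has identical readings and incoming messages in the two scenarios. It therefore chooses the same input and the same new messages, which completes the induction.

Thus (11) holds with $\psi(t^*)=mDh^2/8$. This gives $\gamma(m)\ge\gamma(2m)+Dh^2/8$, and summing over the scales proves the lower bound.

For the upper bound, use the function $\phi$ of (1) with
$$\mu=Dh,\qquad\delta'=Dh/2,\qquad\varepsilon'=3Dh^2,\qquad\kappa=7Dh^2 .$$
In each period, choose $u_i$ affine in time so that, if $d_i$ were zero, the period would end with $\dot x_i=0$ and with $x_i$ advanced by $h\mu\phi(g_i,g_{i+1})$. Here $g$ is the latest sample, with $g_1=g_{n+1}=0$ on the open road.

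The actual advance differs from the planned one by at most $Dh^2/2$, and $|\dot x_i|\le Dh$ at sampling times. In particular $u_i=O(D)$.

Let $p_i$ be the piecewise linear interpolation of the samples of $x_i$. Then $\dot p_i$ is within $\delta'$ of $\mu\phi$, and $q_i$ is within $2(\mu+\delta')h=\varepsilon'$ of the latest sample of $g_i$. So (R), (F) and (S) hold with $\sigma=2$. Since $|x_i-p_i|=O(Dh^2)$, Proposition 7 gives the upper bound. ∎

**Proof of Theorem 4(b).** Suppose that $|g_i|,|\dot x_i|\le A$ for all $n$ and all disturbances with $|d_i|\le D$. Clip every argument of $F_n$ to $[-A,A]$. This leaves those trajectories unchanged and makes $F_n$ globally Lipschitz, with a constant $\ell>0$ independent of $n$.

Now run the clipped feedback with sensor errors bounded by $\varepsilon=\delta=D/(2\ell)$ and with force disturbances bounded by $D/2$. The sensor errors change each input by at most $D/2$. Every resulting trajectory is therefore a trajectory of the exact-sensor system with $|d_i|\le D$.

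This controller thus obeys the speed limit $\nu=A$ and has $E\le A$ for all $n$. For $Q>2\nu/\delta$, that contradicts (9). ∎

**Proof of Corollary 5.** Here $s^*=R/n$. A safe controller obeys the speed limit $\nu=v_{\max}$. No sign reversal was used on the ring in Section 4.2, so safety also gives $\gamma(1)\le R/n-L$. With $k=1$ and $Q$ large, (8) yields
$$R/n-L\ge c\log n-C$$
for positive constants $c,C$ independent of $R$ and $n$. Hence $n=O(R/\log R)$.

Conversely, take $\sigma=2$ and $\tau\le\delta/D$ in (2), so that $\mu+\delta'\le6\delta$. Decrease $\tau$ further until $\mu+\delta'\le4\delta$. By Theorem 2, this controller is safe whenever $R/n-L>\kappa(\log_2 n+5)$. That condition permits $n$ of order $R/\log R$. ∎

**Proof of Proposition 6.** Let $\omega:[0,\infty)\to[0,1]$ be smooth, equal to $0$ near $0$ and equal to $1$ on $[1,\infty)$. Prescribe the motion
$$x_j(t)=\omega(t/n^2)\,\frac{An}{2\pi}\,\sin\frac{2\pi(j-ct)}n .$$
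Uniformly in $j$ and $t$,
$$g_j=-A\,\omega(t/n^2)\cos\frac{2\pi(j-ct)}n+O(1/n),\qquad\dot x_j=cg_j+O(1/n),\qquad\ddot x_j=O(1/n).$$
The arguments of $F$ stay within $O(1/n)$ of the set on which $F$ vanishes. The disturbance $d_j=\ddot x_j-F$ that produces this motion is therefore $O(1/n)$. For $t\ge n^2$ we have $\min_jg_j=-A+O(1/n)$. ∎

## 7. Scope of the results

All bounds are worst-case bounds, and sensor errors may vary arbitrarily in time within their limits. Random or slowly varying errors pose a different problem; see [16] for the latter in the setting of clocks. The speedometer error is additive and persists at low speed, which matters for Corollary 5.

Controller (2) needs upper bounds on the errors and the latency, but not on $n$. Its convergence to the exact equilibrium is proved only for $h=0$. The constants in Theorem 1 are approached by taking $\tau$ small, which permits large accelerations, although these remain bounded independently of $n$.

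Finally, the exponent $1/J$ in Theorem 3 is small when the speedometers are accurate. The separation it establishes is asymptotic in $n$.
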